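# Sharp Extensive Bounds for the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the global attracting set of the complex Ginzburg-Landau equation in $\mathbb R^d$, $d=1,2$, with linear dispersion $\alpha$ and nonlinear dispersion $\beta$. Collet and Eckmann proved that its $\varepsilon$-entropy per unit volume $H_\varepsilon$ is of order $\log(1/\varepsilon)$. We determine the coefficient of the logarithm, up to a bounded factor, whenever one of the two parameters stays bounded. It is of order $(1+\Lambda)^{d/2}$, where $\Lambda^2\big((1+\alpha^2)\Lambda+\alpha\beta\big)=\beta^2$. For fixed $\alpha$ and large $|\beta|$ this is $|\beta|^{d/2}$, $|\beta|^{d/3}$ or $|\beta|^{d/4}$, according as $\alpha\beta$ is negative, zero or positive. The same law holds for the dimension per unit volume of the periodic attractors, where the classical upper bound is $|\beta|^{d/2}$ for every $\alpha$. We finally show that on the line a large linear dispersion removes the dependence on $\beta$.

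## 1. Introduction

The long-time states of a parabolic equation on a large domain are expected to have a number of degrees of freedom proportional to the volume. Collet and Eckmann [CE] made this precise for the complex Ginzburg-Landau equation (CGL) on $\mathbb R^d$, $d=1,2$:
$$\partial_tA=(1+i\alpha)\Delta A+A-(1+i\beta)A|A|^2 .\tag{1.1}$$
They showed that describing a long-time state to precision $\varepsilon$ takes of the order of $\log(1/\varepsilon)$ bits per unit volume. The coefficient of this logarithm is a density of degrees of freedom. Our subject is its dependence on the real parameters $\alpha$ and $\beta$.

A natural guess is that the density is comparable to the number of unstable modes, per unit volume, of a suitable plane wave. The usual upper bounds are far larger than this when $\alpha\beta>0$, because they count a shear of the phase as if it were an instability. We shall prove that the guess is correct as long as one parameter is bounded. The main step is to lift the linearized equation to a larger system, in which a perturbation of the phase is measured only through its gradient.

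## 2. The Attracting Set

Let $\Theta^t$ be the semiflow of (1.1) on bounded uniformly continuous functions. For $d\le2$ it has a bounded absorbing set, for all $\alpha$ and $\beta$. We denote by $\mathcal G$ the global attracting set of [CE, Section 2]. We use the following known properties, see [C], [MS], [Mi].

i) $\mathcal G$ is translation invariant, and $\Theta^t\mathcal G=\mathcal G$ for $t\ge0$.

ii) The functions in $\mathcal G$ are smooth, and their derivatives of each order are bounded uniformly on $\mathcal G$.

iii) Every solution which is bounded on $(-\infty,0]\times\mathbb R^d$ takes its values in $\mathcal G$.

Let $Q_L$ be the cube of side $L$ centered at the origin. The global attractor $\mathcal G_{Q_L}$ for periodic boundary conditions is viewed as a set of periodic functions. It is a compact invariant subset of $\mathcal G$, and it satisfies iii) for $L$-periodic solutions.

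**Notation.** The letter $C$ denotes absolute constants. The letter $K$ denotes constants which may depend on $\alpha$, $\beta$ and on auxiliary parameters already fixed. We identify $\mathbb C$ with $\mathbb R^2$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real $L^2$ scalar product and its norm. We put $b=\sqrt{1+\alpha^2}$ and $\rho=|A|^2$. Finally,
$$D_0=2(2\pi)^{-d}\,\mathrm{vol}\{|\xi|<1\}$$
is the density of real unstable modes of the zero solution. It equals $2/\pi$ for $d=1$ and $1/(2\pi)$ for $d=2$.

## 3. Dimension in Finite Volume

Let $M_{Q_L}(\varepsilon)$ be the least number of $L^\infty$ balls of radius $\varepsilon$ covering $\mathcal G_{Q_L}$, and let
$$\mathcal C_{Q_L}=\limsup_{\varepsilon\to0}\frac{\log M_{Q_L}(\varepsilon)}{\log(1/\varepsilon)} .$$
Ghidaglia and Héron [GH] proved that this dimension is extensive. Their method, contraction of volumes in $L^2$ (see also [T] and [Ka]), gives the following dependence on the parameters. We recover it in Section 5.

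**Proposition 3.1.** *One has $\limsup_{L\to\infty}L^{-d}\,\mathcal C_{Q_L}\le C(1+|\beta|)^{d/2}$.*

Lower bounds come from counting the unstable modes of explicit solutions [GH]. For fixed $\alpha$ with $\alpha\beta<0$, the Benjamin-Feir instability of the homogeneous oscillation shows that the exponent $d/2$ is optimal. For $|\beta|\le\sqrt3$ and $d=1$, the Lyapunov dimension was computed exactly in [DGHN]. For $\alpha\beta>0$ the homogeneous oscillation is linearly stable, and we shall see that Proposition 3.1 then overestimates the exponent by a factor of two.

## 4. The ε-entropy per Unit Volume

Let $N_{Q_L}(\varepsilon)$ be the least number of balls of radius $\varepsilon$ in $L^\infty(Q_L)$ covering $\mathcal G|_{Q_L}$. Following Kolmogorov and Tikhomirov [KT], one sets
$$H_\varepsilon=\lim_{L\to\infty}L^{-d}\log N_{Q_L}(\varepsilon).$$

**Theorem 4.1** [CE]. *The limit exists, and $K^{-1}\log(1/\varepsilon)\le H_\varepsilon\le K\log(1/\varepsilon)$ for small $\varepsilon$.*

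The lower bound is constructed in [CE] for $d=1$. Efendiev and Zelik [EZ] and Zelik [Z1], [Z2] obtained bounds of this form for general reaction-diffusion systems, in higher dimensions as well. Goubet and Maaroufi [GM], [Ma] treated the CGL on the line in other norms. These results are sharp in $\varepsilon$. To our knowledge, none of them gives matching bounds in terms of the parameters.

To treat finite and infinite volume together, we define
$$\underline D=\min\Big\{\liminf_{\varepsilon\to0}\frac{H_\varepsilon}{\log(1/\varepsilon)},\ \liminf_{L\to\infty}\frac{\mathcal C_{Q_L}}{L^d}\Big\},$$
$$\overline D=\max\Big\{\limsup_{\varepsilon\to0}\frac{H_\varepsilon}{\log(1/\varepsilon)},\ \limsup_{L\to\infty}\frac{\mathcal C_{Q_L}}{L^d}\Big\}.$$
For $\beta\ne0$, let $\Lambda$ be the positive root of
$$\Lambda^2\big((1+\alpha^2)\Lambda+\alpha\beta\big)=\beta^2 .\tag{4.1}$$
It is unique, since $\beta^2/\Lambda^2-b^2\Lambda$ is strictly decreasing. For $\beta=0$ we put $\Lambda=0$. We can now state the main result.

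**Theorem 4.2.** *Let $d\in\{1,2\}$ and $m=\min\{|\alpha|,|\beta|\}$. There is an absolute constant $C$ such that, for all real $\alpha$ and $\beta$,*
$$D_0\Big(\frac{1+\Lambda}{10}\Big)^{d/2}\le\underline D\le\overline D\le C\,(1+m)^{d/2}(1+\Lambda)^{d/2}.$$

In particular, if $\alpha$ stays in a bounded interval and $|\beta|\ge1$, then (4.1) gives, with constants depending only on that interval,
$$\underline D\asymp\overline D\asymp\begin{cases}|\alpha\beta|^{d/2}&\text{if }\ \alpha\beta\le-|\beta|^{2/3},\\[2pt]|\beta|^{d/3}&\text{if }\ |\alpha\beta|\le|\beta|^{2/3},\\[2pt](\beta/\alpha)^{d/4}&\text{if }\ \alpha\beta\ge|\beta|^{2/3}.\end{cases}$$

In two regimes we can also control the numerical constant.

**Theorem 4.3.** *One always has $\underline D\ge D_0$. Moreover:*

i) *If $|\beta|\le\sqrt3$, then $\overline D\le(1+2/d)^{d/2}D_0$ for every $\alpha$.*

ii) *If $d=1$ and $|\alpha|\ge1$, then $\overline D\le C(1+|\beta|\,|\alpha|^{-1/8})^{1/2}$. For every fixed $\beta$,*
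$$\limsup_{|\alpha|\to\infty}\overline D\le\sqrt3\,D_0 .$$

Part i) carries the constant of [DGHN] over to infinite volume. Part ii) shows that on the line the factor $(1+m)^{1/2}$ in Theorem 4.2 is unnecessary for $|\beta|\le|\alpha|^{1/8}$.

**Remark.** Two questions remain open. When both parameters are large, our bounds do not match in general. We also do not prove that $H_\varepsilon/\log(1/\varepsilon)$ or $\mathcal C_{Q_L}/L^d$ converges, the second being a problem raised in [CE]. The theorems only confine their limit points.

## 5. Upper Bound on the ε-entropy per Unit Volume

For $\kappa>0$ we write $\gamma=2\beta/\kappa-\alpha\kappa$. The main result of this section is

**Theorem 5.1.** *One has $\overline D\le C(1+\Gamma)^{d/2}$, where*
$$\Gamma=\min\Big\{|\beta|,\ \inf_{\kappa>0}\,(\gamma^2+b\kappa)\Big\}.$$

### 5.1. The idea of the proof

A perturbation of $|A|$ changes the local frequency, and thus produces a perturbation of the phase at rate $\beta$. By phase symmetry, the latter acts back only through its gradient. We therefore store it in a separate unknown $\vartheta$, and keep only $\nabla\vartheta/\kappa$ in the norm. The shear then combines with the linear dispersion into a single coupling $\gamma$. When $\alpha\beta>0$, this coupling vanishes for a suitable $\kappa$.

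Auxiliary phases are familiar from the stability theory of wave trains [DSSS]. Here we use one along arbitrary solutions, which may have zeros. We then combine the recursion in $\varepsilon$ of [CE] with the volume contraction method of [DO], [T], [CI].

### 5.2. The lifted linear evolution

Let $f\in\mathcal G$ and $A(t)=\Theta^tf$. The linearized equation is
$$\partial_tw=\mathcal Lw\equiv(1+i\alpha)\Delta w+w-(1+i\beta)(\rho w+\eta A),\qquad\eta=2\,\mathrm{Re}(\bar Aw).\tag{5.1}$$
For every real function $\vartheta$, Eq. (1.1) gives
$$(\mathcal L-\partial_t)(i\vartheta A)=(i-\alpha)(A\Delta\vartheta+2\nabla\vartheta\cdot\nabla A)-iA\,\partial_t\vartheta .$$
Given a solution $w$ of (5.1) with bounded initial data, we define $\vartheta$, $z$ and $v$ by
$$\partial_t\vartheta=\Delta\vartheta-\beta\eta,\quad\vartheta(0)=0,\qquad z=w-i\vartheta A,\qquad v=\nabla\vartheta/\kappa .$$
Then $\eta=2\,\mathrm{Re}(\bar Az)$, and $Y=(z,v)$ solves the closed system
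$$\begin{aligned}\partial_tz&=(1+i\alpha)\Delta z+z-(1+i\beta)\rho z-\eta A-\alpha\kappa A\operatorname{div}v+2\kappa(i-\alpha)\,v\cdot\nabla A,\\ \partial_tv&=\Delta v-(\beta/\kappa)\nabla\eta .\end{aligned}\tag{5.2}$$
We write (5.2) as $\partial_tY=\mathcal BY$. From now on it is a system for an arbitrary pair $(z,v)\in\mathbb C\times\mathbb R^d$, where $v$ need not be a gradient.

**Lemma 5.2.** *Let $Q$ be a cube. For $Y\in H_0^1(Q)$,*
$$\langle\mathcal BY,Y\rangle\le-\tfrac12\|\nabla Y\|^2+\int W|Y|^2,\qquad W=1+\tfrac12\gamma^2\rho+b\kappa|\nabla A| .\tag{5.3}$$
*For $w\in H_0^1(Q)$,*
$$\langle\mathcal Lw,w\rangle\le-\|\nabla w\|^2+\int W|w|^2,\qquad W=1+\big(\sqrt{1+\beta^2}-2\big)_+\rho .\tag{5.4}$$

**Proof.** Integration by parts gives
$$\langle\mathcal BY,Y\rangle=-\|\nabla Y\|^2+\int\Big((1-\rho)|z|^2-\tfrac12\eta^2+\tfrac12\gamma\,\eta\operatorname{div}v+2\kappa\,\mathrm{Re}\big((i-\alpha)\bar z\,v\cdot\nabla A\big)\Big).$$
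Since $|\eta|\le2\sqrt\rho\,|z|$, the third term of the integrand is at most $\frac12|\operatorname{div}v|^2+\frac12\gamma^2\rho|z|^2$. The fourth is at most $b\kappa|\nabla A||Y|^2$. As $\|\operatorname{div}v\|\le\|\nabla v\|$ on $H_0^1$, this proves (5.3). The bound (5.4) follows from $\rho w+\eta A=2\rho w+A^2\bar w$. ∎

### 5.3. From singular values to coverings

Let $G_t$ be the kernel of $e^{tb^2\Delta}$.

**Lemma 5.3.** *Let $u$ be a bounded mild solution of $\partial_tu=(1+i\alpha)\Delta u+F$ with $|F|\le K_0|u|+h$, where $h\ge0$. Then*
$$|u(t)|\le Ke^{Kt}\Big(G_t\star|u(0)|+\int_0^tG_{t-s}\star h(s)\,ds\Big).$$

**Proof.** The kernel of $e^{t(1+i\alpha)\Delta}$ has modulus $b^{d/2}G_t$. Insert this in Duhamel's formula and iterate, using $G_t\star G_s=G_{t+s}$. ∎

Let $U_f(t)$ be the solution operator of (5.1) on $L^\infty(\mathbb R^d)$. Let $\mathcal N(T,L,r)$ be the supremum over $f\in\mathcal G$ of the least number of balls of radius $r$ in $L^\infty(Q_L)$ which cover
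$$\{U_f(T)w_0|_{Q_L}:\ \|w_0\|_\infty\le1\}.$$

**Proposition 5.4.** *For $T,L>0$ and $0<r<1/3$,*
$$\overline D\le\frac{\log\mathcal N(T,L,r)}{L^d\log\big(1/(3r)\big)} .$$

**Proof.** Fix $T,L,r$, and abbreviate $\mathcal N=\mathcal N(T,L,r)$. Suppose that $f,g\in\mathcal G$ satisfy $|f-g|\le2\varepsilon$ on $Q_R$. Put
$$u(t)=\Theta^tg-\Theta^tf,\qquad w(t)=U_f(t)\big(1_{Q_R}u(0)\big),\qquad p(x)=e^{-\operatorname{dist}(x,\mathbb R^d\setminus Q_R)}.$$
Since $p(y)\le p(x)e^{|x-y|}$, we have $G_t\star p\le Kp$ for $t\le T$. Lemma 5.3 gives $|u(t)|\le K(\varepsilon+p)$.

The difference $u-w$ solves (5.1) with a source bounded by $K|u|^2\le K(\varepsilon^2+p)$, and with initial data bounded by $Kp$. A second application of the lemma gives
$$|u(T)-w(T)|\le K(\varepsilon^2+p).$$
For small $\varepsilon$, independently of $R$, this is at most $r\varepsilon$ on $Q_{R-2/\varepsilon}$.

Take $R=nL+2/\varepsilon$ with $n$ an integer. Cover $\mathcal G|_{Q_R}$ by $N_{Q_R}(\varepsilon)$ balls, and choose one $f\in\mathcal G$ in each. Divide $Q_{nL}$ into $n^d$ cubes of side $L$. On each of them, $w(T)$ lies in one of $\mathcal N$ balls of radius $2r\varepsilon$ which depend only on $f$. Since $\Theta^T\mathcal G=\mathcal G$, we obtain
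$$N_{Q_{nL}}(3r\varepsilon)\le N_{Q_R}(\varepsilon)\,\mathcal N^{\,n^d}.$$
Letting $n\to\infty$ gives $H_{3r\varepsilon}\le H_\varepsilon+L^{-d}\log\mathcal N$. Iteration and the monotonicity of $H_\varepsilon$ yield the bound on $\limsup H_\varepsilon/\log(1/\varepsilon)$.

For $f,g\in\mathcal G_{Q_R}$, the inequality $|f-g|\le2\varepsilon$ holds on all of $\mathbb R^d$. The same argument, with $p=0$ and no cutoff, gives
$$M_{Q_R}(3r\varepsilon)\le M_{Q_R}(\varepsilon)\,\mathcal N^{\lceil R/L\rceil^d}.$$
We iterate this and let $R\to\infty$. ∎

We next fix one of the systems (5.1) and (5.2). In the first case we set $Y=w$ and $\vartheta=0$. In both cases the principal part is $\Delta$ times a constant matrix whose symmetric part is the identity, and all other coefficients are bounded uniformly in $f$.

For large $T$ put
$$L=T^2,\qquad\ell=T^{3/2},\qquad Q'=Q_{L+2\ell},\qquad Q=Q_{L+4\ell}.$$
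Let $V(t)$ be the solution operator of the chosen system in $L^2(Q)$, with Dirichlet boundary conditions. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the compact operator $V(T)$. For $\theta>0$ we define
$$\mathcal P(\theta)=\limsup_{T\to\infty}\ \sup_{f\in\mathcal G}\ \frac1{T|Q|}\sum_j\log_+\big(e^{\theta T}\sigma_j\big).$$

**Proposition 5.5.** *For either system and every $\theta>0$, one has $\overline D\le\mathcal P(\theta)/\theta$.*

**Proof.** Let $\|w_0\|_\infty\le1$. By Lemma 5.3 and Duhamel's formula for $\vartheta$,
$$|w|+|\vartheta|+|Y|\le Ke^{Kt}\quad\text{on }\mathbb R^d .$$
Also $\|Y(0)\|_{L^2(Q)}\le|Q|^{1/2}\le2T^2$.

*Step 1: comparison with the Dirichlet problem.* The function $Z(t)=Y(t)-V(t)Y(0)$ solves the system in $Q$, vanishes at $t=0$, and satisfies $\|Z\|_{L^2(Q)}\le KT^2e^{Kt}$. The weight
$$\varphi=\big(e^{-\operatorname{dist}(x,Q')}-e^{-\ell}\big)_+$$
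vanishes on $\partial Q$, and $|\nabla\varphi|\le\varphi+e^{-\ell}$. We test the equation with $\varphi^2Z$ and absorb the first-order terms in $\|\varphi\nabla Z\|^2$. This gives
$$\partial_t\|\varphi Z\|^2\le K\|\varphi Z\|^2+Ke^{-2\ell}\|Z\|^2_{L^2(Q)} .$$
Hence $\|Z(T)\|_{L^2(Q')}\le KT^2e^{KT-\ell}\le e^{-\theta T}$ for large $T$.

*Step 2: covering an ellipsoid.* Put $r_0=e^{-\theta T}$. Project the image of the unit ball under $V(T)$ onto the axes with $\sigma_j>2r_0$. This moves points by at most $2r_0$, and gives an ellipsoid $\mathcal E$ containing a ball of radius $2r_0$.

The balls of radius $2r_0$ around a maximal $4r_0$-separated subset of $\mathcal E$ are disjoint and lie in $2\mathcal E$. Comparing volumes, we find that the image of the unit ball is covered by at most
$$\exp\sum_j\log_+(\sigma_j/r_0)$$
balls of radius $6r_0$. So the same number of balls of radius $12T^2r_0$ covers all the vectors $V(T)Y(0)$.

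*Step 3: recovering $w$.* The mean of $\vartheta(T)$ over $Q'$ lies in one of at most $e^{KT}$ intervals of length $r_0$. We put two initial data in the same class if they lead to the same interval and the same ball.

For two such data, Step 1 gives $\|Y(T)-\tilde Y(T)\|_{L^2(Q')}\le KT^2r_0$. Since $\nabla\vartheta=\kappa v$, the Poincaré inequality gives $\|\vartheta(T)-\tilde\vartheta(T)\|_{L^2(Q')}\le KT^4r_0$. From $w=z+i\vartheta A$ we conclude that
$$\|w(T)-\tilde w(T)\|_{L^2(Q')}\le KT^4r_0 .$$

*Step 4: return to the sup norm.* We apply Lemma 5.3 on $[T,T+1]$, and use the Schwarz inequality for the part of the convolution coming from $Q'$. For $x\in Q_L$,
$$|w-\tilde w|(T+1,x)\le KT^4r_0+Ke^{KT}\int_{|y|\ge\ell}G_1(y)\,dy\le KT^4r_0 .$$
We have thus shown that
$$\log\mathcal N\big(T+1,\,L,\,KT^4e^{-\theta T}\big)\le\big(\mathcal P(\theta)+o(1)\big)T|Q|+KT .$$
Since $|Q|/L^d\to1$, the assertion follows from Proposition 5.4 as $T\to\infty$. ∎

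### 5.4. Proof of Theorem 5.1

We use three standard facts. The first is Liouville's formula [T, Chapter V]:
$$\sum_{j\le n}\log\sigma_j\le\int_0^T\sup\sum_{j\le n}\langle\mathcal B(t)\phi_j,\phi_j\rangle\,dt ,\tag{5.5}$$
where the supremum is over $L^2$-orthonormal families in $H_0^1(Q)$. The same holds with $\mathcal L$ in place of $\mathcal B$.

The second is the Lieb-Thirring inequality [LT]. For a potential $\Phi\ge0$,
$$\operatorname{tr}(\Delta+\Phi)_+\le C\int\Phi^{1+d/2}.$$
It applies to the Dirichlet problem on $Q$ by extension by zero.

The third is the Berezin-Li-Yau inequality [LY]. If $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta$ on $\mathbb R^2$-valued functions on $Q$, then for $\lambda>0$
$$\sum_j(\lambda-\lambda_j)_+\le\tfrac2{d+2}\,D_0\,|Q|\,\lambda^{1+d/2}.\tag{5.6}$$

Let $\operatorname{Av}$ denote the average over $[0,T]\times Q$. Eq. (1.1) implies
$$\tfrac12\partial_t\rho=\operatorname{div}\mathrm{Re}\big((1+i\alpha)\bar A\nabla A\big)-|\nabla A|^2+\rho-\rho^2 .$$
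By property ii) of Section 2, the time derivative and the divergence have averages $o(1)$ as $T\to\infty$, uniformly in $f$. Since $\rho-\rho^2\le\min\{\frac14,\frac12(1-\rho^2)\}$, we get
$$\operatorname{Av}\rho^2\le1+o(1),\qquad\operatorname{Av}|\nabla A|^2\le\tfrac14+o(1).\tag{5.7}$$
The main terms here do not depend on $\alpha$ or $\beta$.

Both systems have at most four real components. By (5.5), Lemma 5.2 and the Lieb-Thirring inequality,
$$\frac1{T|Q|}\sum_j\log_+(e^{\theta T}\sigma_j)\le C\operatorname{Av}(W+\theta)^{1+d/2}\le C\big(\operatorname{Av}(W+\theta)^2\big)^{(d+2)/4}.$$
The last step uses $d\le2$.

For the lifted system we choose $\theta=1+\gamma^2+b\kappa$. For the original one we choose $\theta=1+|\beta|$. In both cases (5.7) gives $\operatorname{Av}(W+\theta)^2\le4\theta^2+o(1)$. Hence $\mathcal P(\theta)\le C\theta^{1+d/2}$, and Proposition 5.5 gives $\overline D\le C\theta^{d/2}$. ∎

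**Proof of Theorem 4.3 i).** For $|\beta|\le\sqrt3$ we have $W=1$ in (5.4). By (5.5) and (5.6),
$$\mathcal P(\theta)\le\tfrac2{d+2}D_0(1+\theta)^{1+d/2}.$$
Take $\theta=2/d$ in Proposition 5.5. ∎

**Proof of the upper bound in Theorem 4.2.** If $|\beta|\le|\alpha|$, then $\Gamma\le|\beta|=m$ and we are done. Otherwise $b\le1+m$, and it suffices to show that $\Gamma\le19\,b\Lambda$. By (4.1) we have $\alpha\beta>-b^2\Lambda$, so there are three cases.

i) Let $\alpha\beta\ge b^2\Lambda$. We take $\kappa^2=2\beta/\alpha$, so that $\gamma=0$. Eq. (4.1) gives $\beta^2\le2\Lambda^2\alpha\beta$. Hence $\kappa\le2\Lambda$ and $\Gamma\le2b\Lambda$.

ii) Let $|\alpha\beta|<b^2\Lambda$ and $|\alpha|\ge1$. Then $\Gamma\le|\beta|\le\sqrt2\,b\Lambda$.

iii) Let $|\alpha\beta|<b^2\Lambda$ and $|\alpha|<1$. We take $\kappa=|\beta|/\sqrt\Lambda$. Then $|\gamma|\le4\sqrt\Lambda$, and $\kappa^2=\Lambda(b^2\Lambda+\alpha\beta)\le2b^2\Lambda^2$. Hence $\Gamma\le19\Lambda$. ∎

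## 6. Large Linear Dispersion on the Line

In this section $d=1$ and $|\alpha|\ge1$. We write $\beta_*=\sqrt{1+\beta^2}$, and $C_\delta$ for constants depending only on $\delta$.

**Theorem 6.1.** *For $\theta>0$ and $0<\delta\le1/4$, the system (5.1) satisfies*
$$\mathcal P(\theta)\le\tfrac23D_0\Big(\frac{1+2\delta}{1-\delta}\Big)^{1/2}(1+\theta+2\delta\theta)^{3/2}+C_\delta\,\beta_*^2\,\theta^{-1/2}|\alpha|^{-1/4}.$$

The only nonlinear term which increases the $L^2$ norm is the one containing $\bar w$. Dispersion makes it oscillate, and we shall remove most of it by a time-dependent change of scalar product. On bounded domains, averaging by dispersion is used in [KTZ] and [Ko]. Here we need estimates proportional to the length of the domain.

We identify $Q$ with $(0,|Q|)$, and write $\mathcal L=\mathcal L_0+1+F$, where
$$\mathcal L_0=(1+i\alpha)\partial_x^2,\qquad Fw=-(1+i\beta)(2\rho w+A^2\bar w).$$
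Put $\mu=\theta|\alpha|^{1/2}$. Let $q=-(1+i\beta)A^2$ where $0\le t\le T$ and $\beta_*\rho\le\delta\mu$, and let $q=0$ elsewhere. The remaining part of the potential is $R=\beta_*\rho\,1_{\{\beta_*\rho>\delta\mu\}}$. We define symmetric operators on $L^2(Q)$ by
$$\mathcal V(t)w=q(t)\bar w,\qquad J(t)=2\int_0^\infty e^{-\mu s}\,e^{s\mathcal L_0^*}\,\mathcal V(t+s)\,e^{s\mathcal L_0}\,ds ,$$
with Dirichlet boundary conditions in $\mathcal L_0$.

**Lemma 6.2.** *One has $\|J\|_{L^2\to L^2}\le2\delta$ and $\|J\|_{L^2\to L^\infty}\le C\mu^{1/4}$. The Hilbert-Schmidt norm satisfies*
$$\int_0^T\|J\|_{\rm HS}^2\,dt\le C\big(\mu^{-3/2}|\alpha|^{-1/2}+\mu^{-2}|Q|^{-1}\big)\beta_*^2\int_0^T\!\!\int_Q\rho^2 .$$

**Proof.** The semigroup is a contraction and $|q|\le\delta\mu$, which gives the first bound. Expansion in the sine basis gives $\|e^{s\mathcal L_0^*}\|_{L^2\to L^\infty}\le Cs^{-1/4}$, which gives the second.

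For the third, let $c_h(t)=|Q|^{-1}\int_Qq\cos(\pi hx/|Q|)\,dx$ for $h\in\mathbb Z$. Then $\sum_h|c_h|^2=|Q|^{-1}\int_Q|q|^2$. In the sine basis, the antilinear operator $J$ has the entries
$$J_{jl}(t)=2\int_0^\infty e^{-(\mu+(1-i\alpha)E_{jl})s}\,(c_{j-l}-c_{j+l})(t+s)\,ds,$$
where
$$E_{jl}=\frac{\pi^2}{2|Q|^2}\big((j-l)^2+(j+l)^2\big).$$
By Plancherel's theorem in $t$,
$$\int\|J\|_{\rm HS}^2\,dt\le C\int d\omega\sum_{j,l\ge1}\frac{|\hat c_{j-l}(\omega)|^2+|\hat c_{j+l}(\omega)|^2}{\mu^2+(\omega+\alpha E_{jl})^2}.$$
In each of the two terms we fix the index of $\hat c$ and sum over the other combination of $j$ and $l$. It remains to note that
$$\sup_{\omega\in\mathbb R}\sum_{h\in\mathbb Z}\frac1{\mu^2+\big(\omega+\alpha\pi^2h^2/(2|Q|^2)\big)^2}\le C\big(|Q|\mu^{-3/2}|\alpha|^{-1/2}+\mu^{-2}\big).$$
Indeed, the summand is bounded by $\mu^{-2}$ and has at most four intervals of monotonicity. We may therefore compare the sum with an integral, and $\sup_y\int\big(1+(y+x^2)^2\big)^{-1}dx$ is finite. ∎

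**Proof of Theorem 6.1.** By construction, $\partial_tJ+\mathcal L_0^*J+J\mathcal L_0=\mu J-2\mathcal V$. Moreover $\langle w,(F-\mathcal V)w\rangle\le\int R|w|^2$. So solutions of the Dirichlet problem satisfy
$$\tfrac12\partial_t\langle w,(1+J)w\rangle\le-\|\partial_xw\|^2+\langle w,(1+J)w\rangle+\int R|w|^2+\tfrac\mu2\langle w,Jw\rangle+\langle Jw,Fw\rangle .$$
We apply Liouville's formula in the scalar product $\langle\cdot,(1+J)\cdot\rangle$. The logarithmic growth rate of an $n$-volume is at most the sum $S$ of the right side over a family $\phi_1,\dots,\phi_n$ which is orthonormal for this product. Returning to ordinary volumes at times $0$ and $T$ costs a factor at most $3^{n/2}$, which is below $e^{\delta\theta nT}$ for large $T$.

The operator $\Pi=\sum_j\phi_j\otimes\phi_j$ has rank $n$, and its nonzero eigenvalues lie in $[(1+2\delta)^{-1},2]$. Put
$$E=\sum_j\|\partial_x\phi_j\|^2,\qquad\varrho=\sum_j|\phi_j|^2 .$$
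Then $E\ge(1+2\delta)^{-1}\sum_{j\le n}\lambda_j$. We also have
$$\sum_j\|J\phi_j\|^2\le2\|J\|_{\rm HS}^2,\qquad\sum_j|J\phi_j(x)|^2\le C\mu^{1/2},$$
the second by Bessel's inequality and Lemma 6.2. Since $|Fw|\le3(\delta\mu+R)|w|$, the Schwarz inequality gives
$$S\le-E+n+C\int R\varrho+C\mu^{1/2}\int R+C\mu\,n^{1/2}\|J\|_{\rm HS}.$$

The Lieb-Thirring inequality and $\Pi\le2$ bound the third term by $\delta E+C_\delta\int R^{3/2}$. The last term is at most $\delta\theta n+C_\delta\theta^{-1}\mu^2\|J\|_{\rm HS}^2$. Since $R>\delta\mu$ wherever $R\neq0$,
$$R^{3/2}+\mu^{1/2}R\le C_\delta\,\mu^{-1/2}\beta_*^2\rho^2 .$$
Integrating in time and using Lemma 6.2 and (5.7), we find, uniformly in $n$ and $f$,
$$\begin{aligned}\frac1T\sum_{j\le n}\log(e^{\theta T}\sigma_j)\le{}&\sum_{j\le n}\Big(1+\theta+2\delta\theta-\frac{1-\delta}{1+2\delta}\lambda_j\Big)\\&+C_\delta\beta_*^2|Q|\Big(\mu^{-1/2}+\theta^{-1}\mu^{1/2}|\alpha|^{-1/2}+o(1)\Big).\end{aligned}$$
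The theorem follows from (5.6) and the choice of $\mu$. ∎

**Proof of Theorem 4.3 ii).** We combine Theorem 6.1 with Proposition 5.5. For the first assertion, take $\delta=1/4$ and $\theta=1+\beta_*|\alpha|^{-1/8}$. For the second, take $\theta=2$, let $|\alpha|\to\infty$, and then let $\delta\to0$. ∎

## 7. Lower Bound on the ε-entropy per Unit Volume

For $|k|\le1$, the CGL has the plane wave $ae^{i(k\cdot x-\omega t)}$, with $a^2=1-|k|^2$ and $\omega=\alpha|k|^2+\beta a^2$. For $|k|=1$ this is the zero solution. Substituting $A=(a+w)e^{i(k\cdot x-\omega t)}$ gives
$$\partial_tw=\mathcal Mw+\mathcal R(w),\tag{7.1}$$
where
$$\mathcal Mw=(1+i\alpha)(\Delta+2ik\cdot\nabla)w-(1+i\beta)a^2(w+\bar w),$$
$$\mathcal R(w)=-(1+i\beta)\big(aw^2+2a|w|^2+w|w|^2\big).$$
We view $\mathcal M$ as a real $2\times2$ system, with symbol $\widehat{\mathcal M}(\xi)$. Let $n_k(\xi)$ be the number of eigenvalues of $\widehat{\mathcal M}(\xi)$ with positive real part, counted with multiplicity.

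**Theorem 7.1.** *For every $|k|\le1$,*
$$\underline D\ge\nu(k)\equiv(2\pi)^{-d}\int n_k(\xi)\,d\xi .$$

### 7.1. The idea of the proof

As in [CE], [EZ] and [Z1], we construct part of an unstable manifold in $L^\infty$, although the spectrum has no gap. To keep all the unstable modes, we replace the spectral projection by a smooth multiplier. The quadratic nonlinearity leaves enough room between growth rates to compensate for the missing gap. To count points we use periodic perturbations, whose sup norm on one cube equals their sup norm on $\mathbb R^d$.

### 7.2. Splitting the linear evolution

**Lemma 7.2.** *For each $\delta>0$ there is a real Fourier multiplier $P$, whose symbol is smooth, has compact support and commutes with $\widehat{\mathcal M}(\xi)$, such that on $L^\infty$*
$$\|e^{t\mathcal M}P\|\le Ke^{2\delta t}\quad(t\le0),\qquad\|e^{t\mathcal M}(1-P)\|\le Ke^{3\delta t}\quad(t\ge0).$$
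*Its symbol is the identity on the spectral subspace of $\widehat{\mathcal M}(\xi)$ for $\mathrm{Re}\,\lambda>3\delta$.*

**Proof.** Choose $R_0$ so that the Hermitian part of $\widehat{\mathcal M}(\xi)$ is at most $-|\xi|^2/2$ for $|\xi|\ge R_0$. Cover $\{|\xi|\le R_0\}$ by finitely many open balls $O_j$ such that, on $\overline{O_j}$, the spectrum avoids a line $\mathrm{Re}\,\lambda=s_j\in(2\delta,3\delta)$. Let $\Pi_j(\xi)$ be the spectral projection for the part of the spectrum to the right of this line.

Take $\chi_j\in C_c^\infty(O_j)$ with $\chi=\sum_j\chi_j=1$ on $\{|\xi|\le R_0\}$. We set $\widehat P=\sum_j\chi_j\Pi_j$, so that
$$1-\widehat P=\sum_j\chi_j(1-\Pi_j)+(1-\chi).$$

For $d\le2$, the $L^1$ norm of a kernel is bounded by a constant times the $H^2$ norm of its symbol. Cauchy's formula, with fixed contours on either side of the line $\mathrm{Re}\,\lambda=s_j$, gives the required $H^2$ bounds for $\chi_je^{t\widehat{\mathcal M}}\Pi_j$ and $\chi_je^{t\widehat{\mathcal M}}(1-\Pi_j)$.

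For $t\ge1$, Duhamel's formula bounds $(1-\chi)e^{t\widehat{\mathcal M}}$ and its first two derivatives by $Kt^2(1+|\xi|)^2e^{-t|\xi|^2/2}$. Its $H^2$ norm is therefore at most $Kt^2\le Ke^{3\delta t}$. For $0\le t\le1$, both $e^{t\mathcal M}$ and $P$ are bounded on $L^\infty$.

Finally we replace the kernel of $P$ by its real part. Since $\mathcal M$ is real, this preserves all the stated properties. ∎

### 7.3. Proof of Theorem 7.1

Let $E_L$ be the space of $L$-periodic, $\mathbb R^2$-valued trigonometric polynomials whose Fourier coefficients lie in the spectral subspaces for $\mathrm{Re}\,\lambda>3\delta$. Then $Pf=f$ for $f\in E_L$.

Let $n_k^\delta(\xi)$ count the eigenvalues with $\mathrm{Re}\,\lambda>3\delta$. The real dimension of $E_L$ is the sum of $n_k^\delta$ over $(2\pi/L)\mathbb Z^d$. As $n_k^\delta(\xi)$ is lower semicontinuous in $(k,\xi)$, Fatou's lemma gives
$$\liminf_{L\to\infty}L^{-d}\dim E_L\ge\nu_\delta\equiv(2\pi)^{-d}\int n_k^\delta(\xi)\,d\xi .\tag{7.2}$$

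For $f\in E_L$ and $t\le0$, we consider the equation
$$w(t)=e^{t\mathcal M}Pf+\int_{-\infty}^te^{(t-s)\mathcal M}(1-P)\mathcal R(w(s))\,ds-\int_t^0e^{(t-s)\mathcal M}P\,\mathcal R(w(s))\,ds .$$
We solve it among continuous $L$-periodic functions, with the norm $\|w\|_*=\sup_{t\le0}e^{-2\delta t}\|w(t)\|_\infty$. On the unit ball of this norm,
$$\|\mathcal R(w(s))-\mathcal R(\tilde w(s))\|_\infty\le Ke^{4\delta s}\big(\|w\|_*+\|\tilde w\|_*\big)\|w-\tilde w\|_* .$$
By Lemma 7.2, the two integrals therefore define a map which vanishes at $0$ and has Lipschitz constant at most $Kr$ on the ball of radius $r\le1$. The constant $K$ does not depend on $L$.

The contraction principle now gives an $r_0>0$, independent of $L$, with the following property. For $\|f\|_\infty\le r_0$ there is a bounded solution $w_f$ of (7.1) on $t\le0$, and $f\mapsto w_f(0)-f$ has Lipschitz constant at most $1/2$ in $L^\infty$.

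By property iii) of Section 2, the function $A_f=(a+w_f(0))e^{ik\cdot x}$ belongs to $\mathcal G$. Since $w_f$ is periodic,
$$\|A_f-A_g\|_{L^\infty(Q_L)}\ge\tfrac12\|f-g\|_\infty .$$
By comparison of volumes, the ball of radius $r_0$ in $E_L$ contains at least $(r_0/5\varepsilon)^{\dim E_L}$ points at mutual distance at least $5\varepsilon$. No ball of radius $\varepsilon$ contains two of their images. With (7.2) we obtain, for small $\varepsilon$,
$$H_\varepsilon\ge\nu_\delta\log(r_0/5\varepsilon).$$

For the periodic problem we replace $k$ by vectors $k_L\in(2\pi/L)\mathbb Z^d$ with $|k_L|\le1$ and $k_L\to k$. The functions $A_f$ then lie in $\mathcal G_{Q_L}$, so that $\mathcal C_{Q_L}\ge\dim E_L$. The bound (7.2) remains valid, by lower semicontinuity in $k$.

Thus $\underline D\ge\nu_\delta$, and we conclude by letting $\delta\to0$. ∎

### 7.4. Proof of the lower bounds in Theorems 4.2 and 4.3

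For $|k|=1$ the eigenvalues are $-(1\pm i\alpha)(|\xi\pm k|^2-1)$. Hence $\nu(k)=D_0$, and $\underline D\ge D_0$.

For general $k$ we use the classical sideband dispersion relation [SD]. Put
$$y=|\xi|^2,\quad p=2k\cdot\xi,\quad X_1=y+a^2,\quad X_2=\alpha y+\beta a^2,\quad R=(1+\beta^2)a^4 .$$
In the variables $(w,\bar w)$, the symbol has the diagonal entries $-(1\pm i\alpha)(y\pm p)-(1\pm i\beta)a^2$, and the product of its off-diagonal entries is $R$. Its eigenvalues are therefore
$$\lambda_\pm=-X_1-i\alpha p\pm\sqrt{R+(p+iX_2)^2}.$$
For $X>0$, the inequality $\mathrm{Re}\sqrt Z>X$ is equivalent to $\mathrm{Re}\,Z+(\mathrm{Im}\,Z)^2/(4X^2)>X^2$. So $\mathrm{Re}\,\lambda_+>0$ if and only if
$$p^2(R+F)>X_1^2F,\qquad F\equiv X_1^2+X_2^2-R=y\big(b^2y+2a^2(1+\alpha\beta)\big).$$
This holds whenever $F<0$, because $R+F\ge0$. For $F\ge0$ it holds as soon as $p^2R>X_1^2F$.

Assume now that $\Lambda>1$, and take $|k|^2=a^2=1/2$. Consider the wave vectors with
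$$0<y\le(\Lambda-1)/2,\qquad(k\cdot\xi)^2\ge y/4 .$$
For these, $p^2R>y\beta^2/4$. Furthermore $X_1\le\Lambda/2$ and $b^2y+1\le b^2\Lambda$. If $F\ge0$, Eq. (4.1) then gives
$$X_1^2F\le\tfrac14\,y\,\Lambda^2(b^2\Lambda+\alpha\beta)=\tfrac14\,y\beta^2<p^2R .$$
All these wave vectors are thus unstable. Up to a null set, they fill the ball $|\xi|^2\le(\Lambda-1)/2$ when $d=1$, and half of it when $d=2$. In both cases
$$\nu(k)\ge D_0\Big(\frac{\Lambda-1}8\Big)^{d/2}.$$
Since $\max\{1,(\Lambda-1)/8\}\ge(1+\Lambda)/10$ for all $\Lambda\ge0$, Theorem 7.1 gives the lower bound of Theorem 4.2. This completes the proofs of Theorems 4.2 and 4.3. ∎
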